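# Canonical map of subvarieties of codimension at most the dimension

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $X\subset\mathbf P^{n+k}$ be a smooth complex variety of dimension $n$ and degree $d$, with $k\le n$. We prove that either $X$ lies on a hypersurface of degree bounded in terms of $n$, or its canonical map is birational and $p_g(X)\ge\lambda d^{\frac nk+1}$, with an explicit $\lambda>0$. Both the exponent and the range $k\le n$ are optimal. The result extends to other ambient varieties. It rests on a comparison between geometric genus and canonical volume which holds in every codimension.

## 0. Introduction.

Smooth $n$-folds in $\mathbf P^{n+k}$, $k\le n$, which are not of general type are conjectured to have bounded degree. This was proved by Ellingsrud and Peskine [EP] for surfaces in $\mathbf P^4$, in [BOSS] for threefolds in $\mathbf P^5$, and by Schneider [S] for $k\le n-2$. In the last case Barth's theorem makes the canonical class proportional to the hyperplane class. For $k\ge3$ and $k\in\{n-1,n\}$ this fails, and the results known to us concern special classes of varieties ([IT], [Sa], [AT], [I]).

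Beorchia, Ciliberto and Di Gennaro [BCD, Theorem 0.1] made the known cases quantitative. Under five sets of hypotheses (A)–(E) on an ambient variety $V$, they bound $h^0(aK_X-bH_X)$ from below by a power of the degree. For $V=\mathbf P^{n+k}$ their hypotheses require $k\le2$ or $k\le n-2$. They obtain the expected exponent $\frac nk+1$, except under (A) with $n=3$, and under (B) or (D) with $a=1$. Under (E) they assume $a\geq 2$.

Here we treat the whole range $k\le n$, with the expected exponent for every $a\ge1$.

Let $V\subset\mathbf P^r$ be an irreducible complex projective variety of dimension $n+k$ and degree $t$. Let $X\subset V$ be an irreducible smooth $n$-fold of degree $d$, with hyperplane class $H$. We write $X^{(h)}$ for a general linear section of dimension $h$, and $s(X)$ for the least degree of a hypersurface containing $X$ but not $V$. A set of subvarieties is *bounded* if their degrees are. When $V$ is smooth we consider the condition

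$$[X]=\tfrac dt\,H_V^k\ \text{ in } H^{2k}(V,\mathbf Q),\qquad\text{or}\qquad n=k\ \text{ and }\ X^2\ge d^2/t. \tag{$*$}$$

Put
$$\kappa=\frac1{r!}\left(\frac{2}{n(3n-1)}\right)^{n-1}.$$

**Theorem 0.1.** *Assume $n\ge2$ and $1\le k\le n$. Fix integers $a\ge1$, $b$, $c$ and a real number $0<\lambda<\kappa\,t^{-n/k}$. Let $\mathcal S$ be the set of irreducible smooth $n$-folds $X\subset V$ such that*
$$h^0(X,aK_X-bH)\le\lambda d^{\frac nk+1}+c\sum_{h=1}^{n-1}p_g(X^{(h)}).\tag{0.1.1}$$

*(I) If $V$ is smooth, there is an integer $s_0$ such that every $X\in\mathcal S$ satisfying $(*)$ has $s(X)\le s_0$.*

*(II) If $V$ is smooth, $k=2$ and $NS(V)\simeq\mathbf Z$, the set of $X\in\mathcal S$ satisfying $(*)$ is bounded.*

*(III) If $V^{(2k)}$ is smooth, the set of numerically subcanonical $X\in\mathcal S$ with $(X^{(k)})^2\ge d^2/t$ on $V^{(2k)}$ is bounded.*

The main assertion is (I). It gives:

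**Corollary 0.2.** *For every $n\ge2$ there are $s_0$ and $\varepsilon>0$ with the following property. Let $X\subset\mathbf P^{n+k}$, $1\le k\le n$, be an irreducible smooth $n$-fold lying on no hypersurface of degree $\le s_0$. Then $X$ is of general type, its canonical map is birational,*
$$p_g(X)\ge\tfrac\kappa2\,d^{\frac nk+1},$$
*and $|K_X-jH|\ne\emptyset$ for all integers $j\le\varepsilon s(X)$.*

In particular, smooth $n$-folds in $\mathbf P^{2n}$ which are not of general type lie on hypersurfaces of bounded degree.

Condition $(*)$ holds for every $X$ if $V=\mathbf P^{n+k}$, or if $V$ is a smooth complete intersection and $k<n$. It also holds under hypothesis (A) of [BCD]: use the Hodge–Riemann relations for $n=2$ and Hard Lefschetz for $n=4$. So (II) contains case (A). Under (B)–(E), the assumptions of (III) follow from the Barth–Lefschetz and Hodge–Riemann arguments of [BCD, §§2–5]. Hence all five cases hold with exponent $\frac nk+1$, for every $a\ge1$.

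When $K_X$ is not proportional to $H$, Castelnuovo theory does not supply canonical forms. We use instead the following result, which needs no assumption on the codimension.

**Theorem 0.3.** *Let $X\subsetneq\mathbf P^r$ be an irreducible smooth variety of dimension $n\ge2$, and put $A=K_X+(r+1)H$. There is a constant $C$, depending only on $r$, such that for all integers $j\ge0$*
$$h^0(X,K_X-jH)\ge\kappa A^n-C(j+1)A^{n-1}H.$$

We prove it in Section 1, by reduction modulo $p$ and the Libgober–Wood identity [LW]. Comparing a subvariety with its thickenings through Frobenius is an idea of Peskine–Szpiro [PS] and Hartshorne–Speiser [HS]. Chern number inequalities are deduced from the signs of the $\chi(\Omega^i)$, in another setting, by Li [Li].

It then remains to show that $A^n/A^{n-1}H$ is large. As in [S] and [BCD], we start from the self-intersection formula and the positivity of the normal bundle. In Section 2 we bound the lower Chern classes of this bundle, using Walsh's converse to Bézout's theorem [W], which refines work of Chardin and Philippon. In Section 3 we apply Siu's bigness criterion on a projective bundle over $X$ (compare with [B] for complete intersections). This shows that $A^n/A^{n-1}H$ grows at least linearly with $s(X)$. Cases (II) and (III) are proved in Section 4.

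The exponent and the range $k\le n$ are optimal (Remark 3.4). We do not prove the full conjecture. For $k\ge3$ and $k\in\{n-1,n\}$, Corollary 0.2 reduces it to subvarieties of hypersurfaces of fixed degree, and we leave that case open. The constant $\kappa$ is not optimal, and [BCD] has better constants in some of its cases.

## Notation.

We call $X$ *numerically subcanonical* if $K_X\in\mathbf QH$ in $H^2(X,\mathbf Q)$. Let $N$ be the normal bundle of $X$ in $\mathbf P^r$, of rank $e=r-n$. Put
$$A=c_1(N)=K_X+(r+1)H,\qquad \alpha_i=A^iH^{n-i},\qquad\rho_i=\alpha_i/\alpha_{i-1}.$$
Since $N(-1)$ is globally generated, $N$ is ample, $A$ is very ample and $A-H$ is nef. The bundle $N$ restricts to the normal bundle of $X^{(h)}$ in $\mathbf P^{e+h}$. So $X$ and $X^{(h)}$ have the same $\alpha_0,\dots,\alpha_h$.

We use three standard facts.

**(KT)** If $D,D'$ are nef on an irreducible projective variety of dimension $l$, the sequence $D^iD'^{\,l-i}$ is log-concave [L, §1.6]. In particular $\rho_1\ge\dots\ge\rho_n\ge1$.

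**(FL)** Let $E$ be a globally generated bundle on $X$, let $c_I(E)$ be a product of its Chern classes of total degree $j$, and let $\Theta$ be a product of $n-j$ very ample divisors. Then $0\le c_I(E)\Theta\le c_1(E)^j\Theta$ ([FL], [DPS, Corollary 2.6]).

**(Siu)** If $D,D'$ are nef $\mathbf Q$-divisors in dimension $l$ and $D^l>lD^{l-1}D'$, then $D-D'$ is big [L, Theorem 2.2.15].

Constants, including those implied by $O(\cdot)$, never depend on $X$. In Section 1 they depend only on $r$. Later they may depend on the data fixed in Theorem 0.1.

## 1. The proof of Theorem 0.3.

Define the Segre classes $\sigma_j$ by
$$\sum_j\sigma_j=c(N^*)^{-1}=c(\Omega_X^1)(1-H)^{-r-1}.$$
Let $\xi$ be the ample tautological class on $\mathbf P(N)$, which has dimension $r-1$. Then $\xi^{e-1+j}$ pushes forward to $\sigma_j$. In particular $\sigma_n=\xi^{r-1}$.

**Proposition 1.1.** *One has $h^0(X,A)\ge\sigma_n/r!$.*

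*Proof.* Spread $X$ out to a closed subscheme of $\mathbf P^r_R$, smooth over a finitely generated ring $R\subset\mathbf C$. After localizing $R$, the number $h^0(A)$ is the same on all fibres.

The relative normal bundle is a quotient of $\mathcal O(1)^{r+1}$, hence relatively ample. By Serre vanishing and base change, there is $i_0$ such that $\mathrm{Sym}^iN\otimes A$ has no higher cohomology on any fibre for $i\ge i_0$. For $i<i_0$ its cohomology has dimension bounded independently of the fibre. Riemann–Roch on $\mathbf P(N)$ therefore gives, uniformly on the fibres,
$$\sum_{i=0}^{p-1}(h^0-h^1)(\mathrm{Sym}^iN\otimes A)=\frac{\sigma_n}{r!}\,p^r+o(p^r)\qquad(p\to\infty).\tag{1.1.1}$$

For every large prime $p$ there is a geometric fibre of characteristic $p$. We work on it, and write $\mathcal O=\mathcal O_{\mathbf P^r}$ and $\mathcal I$ for the ideal of $X$. Put $\mathcal G_i=\mathcal Ext^e(\mathcal O/\mathcal I^i,\mathcal O)$, so that $\mathcal G_1=\mathcal O_X(A)$.

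The sheaf $\mathcal I^i/\mathcal I^{i+1}=\mathrm{Sym}^iN^*$ is locally free on $X$. So its only nonzero $\mathcal Ext$ sheaf into $\mathcal O$ is $(\mathrm{Sym}^iN^*)^*\otimes A$, in degree $e$. For $i<p$ we have $(\mathrm{Sym}^iN^*)^*\simeq\mathrm{Sym}^iN$, and we obtain exact sequences
$$0\to\mathcal G_i\to\mathcal G_{i+1}\to\mathrm{Sym}^iN\otimes A\to0\qquad(0\le i<p).$$
The function $h^0-h^1$ is superadditive on short exact sequences. Hence $h^0(\mathcal G_p)$ is at least the sum (1.1.1).

Let $F$ be the absolute Frobenius of $\mathbf P^r$. It is flat, so $F^*\mathcal G_1=\mathcal Ext^e(\mathcal O/\mathcal I^{[p]},\mathcal O)$, where $\mathcal I^{[p]}\subset\mathcal I^p$ is generated by the $p$-th powers of local sections of $\mathcal I$. The support of $\mathcal I^p/\mathcal I^{[p]}$ lies in $X$, so $\mathcal Ext^{e-1}(\mathcal I^p/\mathcal I^{[p]},\mathcal O)=0$. Thus $\mathcal G_p$ injects into $F^*\mathcal G_1$.

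Finally, $F_*\mathcal O$ is a sum of $p^r$ line bundles $\mathcal O(-l)$ with $l\ge0$, one for each monomial of degree $lp$ with all exponents $<p$. By the projection formula,
$$h^0(\mathcal G_p)\le h^0(F^*\mathcal G_1)=h^0(\mathcal G_1\otimes F_*\mathcal O)\le p^r\,h^0(X,A).$$
Divide by $p^r$ and let $p\to\infty$. $\square$

Next we compare $\sigma_n$ with $A^n$.

**Proposition 1.2.** *Put $\beta=2/(n(3n-1))$. Then $\sigma_n\ge\beta^{n-1}\alpha_n-O(\alpha_{n-1})$.*

*Proof.* We have $c(T_X)=(1+H)^{r+1}c(N)^{-1}$. By (FL), a product of Chern classes of $X$ of total degree $i$, multiplied by $H^{n-i}$, is $O(\alpha_i)$.

It follows by induction on $n$ that the Betti numbers satisfy
$$\sum_{i\ne n}b_i(X)=O(\alpha_{n-1}),\qquad b_n(X)=O(\alpha_n).\tag{1.2.1}$$
Indeed, the first estimate follows from the Lefschetz Hyperplane Theorem, Poincaré duality and the induction hypothesis for $X^{(n-1)}$. The second then follows from $c_n(T_X)=O(\alpha_n)$.

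Write $c_i=c_i(T_X)$. The identity of [LW] reads
$$\sum_i(-1)^i\binom i2\chi(\Omega^i_X)=\frac{n(3n-5)}{24}c_n+\frac1{12}c_1c_{n-1}.$$
By Serre duality, $\sum(-1)^i\,i\,\chi(\Omega_X^i)=\frac n2c_n$. Since $i(n-i)=(n-1)i-2\binom i2$, we get
$$\sum_i(-1)^i\,i(n-i)\,\chi(\Omega^i_X)=\frac{n(3n-1)}{12}c_n-\frac16c_1c_{n-1}.\tag{1.2.2}$$

Put $u_j=\sigma_jA^{n-j}=\xi^{e-1+j}A^{n-j}>0$. Then
$$u_n=(-1)^nc_n+O(\alpha_{n-1}),\qquad u_{n-1}=(-1)^nc_1c_{n-1}+O(\alpha_{n-1}).$$
By (1.2.1), $(-1)^{n-i}\chi(\Omega_X^i)=h^{i,n-i}(X)+O(\alpha_{n-1})$. Multiplying (1.2.2) by $(-1)^n$ and using $h^{i,n-i}\ge0$, we obtain
$$\beta u_{n-1}\le u_n+O(\alpha_{n-1}).\tag{1.2.3}$$
By (KT) the sequence $u_j$ is log-concave. Since $u_1=\alpha_n$, this gives
$$u_n\ge\alpha_n\,(u_n/u_{n-1})^{n-1}.\tag{1.2.4}$$

We claim that $\alpha_n=O(\sigma_n)$. For $n=1$ the two numbers are equal. For $n\ge2$, since $\xi-H$ is nef,
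$$u_n=\xi^{r-1}\ge\xi^{r-2}H=\sigma_{n-1}H.$$
The last number is the top Segre number of $X^{(n-1)}$, so by induction $\alpha_{n-1}=O(u_n)$. Now (1.2.3) gives $u_{n-1}=O(u_n)$, and (1.2.4) proves the claim.

By the claim, (1.2.3) becomes $u_{n-1}/u_n\le\beta^{-1}(1+C'/\rho_n)$ for a constant $C'>0$. Substituting in (1.2.4), we find
$$\sigma_n\ge\beta^{n-1}\alpha_n(1+C'/\rho_n)^{1-n}\ge\beta^{n-1}\bigl(\alpha_n-(n-1)C'\alpha_{n-1}\bigr).\qquad\square$$

We can now prove Theorem 0.3. The degree of a nondegenerate irreducible variety exceeds its codimension. Applying this to the embedding of $X^{(h)}$ by $|A|$, we get, for $1\le h\le n$,
$$p_g(X^{(h)})\le h^0(X^{(h)},A)\le\alpha_h+h.\tag{1.3}$$
Restriction to $X^{(n-1)}$ then gives, for every $i\ge0$,
$$h^0(X,A-(i+1)H)\ge h^0(X,A-iH)-n\alpha_{n-1}.$$
Hence $h^0(K_X-jH)\ge h^0(A)-(r+1+j)n\alpha_{n-1}$. Theorem 0.3 follows from Propositions 1.1 and 1.2. $\square$

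## 2. Bounding the Chern classes of the normal bundle.

Walsh [W, Theorem 1.3] proves that an irreducible variety of codimension $e$ and degree $d$ in $\mathbf C^r$ is an irreducible component of the zero set of $e$ polynomials whose degrees have product at most $C_0d$. Here $C_0$ depends only on $r$. We need the equations to be transversal.

**Lemma 2.1.** *There are forms $f_1,\dots,f_e$ vanishing on $X$, with independent differentials at a general point of $X$, such that $\prod\deg f_i=O(d)$.*

*Proof.* Work in an affine chart meeting $X$. Let $g_1,\dots,g_e$ be Walsh's polynomials, of degrees $\delta_1\le\dots\le\delta_e$. Let $(R,\mathfrak m)$ be the local ring of $\mathbf C^r$ at the generic point of $X$. The length of $R/(g_1,\dots,g_e)$ is the intersection multiplicity of the $g_i$ along $X$. By the refined Bézout theorem [F, §12.3], it is at most $\prod\delta_i/d\le C_0$.

Let $0\le i<e$. Suppose we have polynomials $f_1,\dots,f_i$ which are part of a regular system of parameters of $R$, with $\deg f_j=O(\delta_j)$. Let $\mu\ge1$ be the least order of $g_1,\dots,g_{i+1}$ in the regular local ring $\bar R=R/(f_1,\dots,f_i)$.

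The ring $R'=\bar R/(g_{i+2},\dots,g_e)$ has dimension at least $1$, so $R'/\mathfrak m^lR'$ has length at least $l$ for every $l$. For $l\le\mu$ it is a quotient of $R/(g_1,\dots,g_e)$. Therefore $\mu\le C_0$.

Order the coordinates so that the Jacobian determinant $\partial(f_1,\dots,f_i)/\partial(x_1,\dots,x_i)$ is a unit of $R$. Consider the derivations
$$D_jg=\frac{\partial(f_1,\dots,f_i,g)}{\partial(x_1,\dots,x_i,x_j)}\qquad(j>i).$$
Near a general point of $X$, they are tangent to the smooth variety $\{f_1=\dots=f_i=0\}$ and span its tangent bundle. So if $g$ has finite order $l\ge2$ in $\bar R$, some $D_jg$ has order $l-1$. Each $D_j$ raises degrees by $O(\delta_{i+1})$.

Applying $\mu-1$ of these derivations to one of $g_1,\dots,g_{i+1}$, we obtain a polynomial $f_{i+1}$ of order one in $\bar R$ and of degree $O(\delta_{i+1})$. We conclude by induction and homogenization. $\square$

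For the rest of this section and in Section 3, $V$ is smooth and $s=s(X)$. Choose $k$ of the $f_i$ whose differentials form a basis of the conormal space of $X$ in $V$ at a general point. None of them vanishes on $V$. So their degrees $d_1,\dots,d_k$ satisfy
$$d_i\ge s,\qquad s^k\le d_1\cdots d_k=O(d).\tag{2.2}$$

Fix an integer $\gamma\ge1$ and a space $W$ of sections generating $T_V(\gamma)$, with $\dim W=q+1$. Let $N_{X,V}$ be the normal bundle of $X$ in $V$. Then $W$ generates $E=N_{X,V}(\gamma)$. Put
$$P=\{(x,[v])\in X\times\mathbf P^q:\ v\in W\text{ maps to }0\text{ in }E_x\}.$$
This is a $\mathbf P^{q-k}$-bundle over $X$. Let $\zeta$ be the hyperplane class of $\mathbf P^q$. Since $P$ is the zero scheme of a regular section of $E\boxtimes\mathcal O(1)$, its class is $\sum c_j(E)\zeta^{k-j}$. So, for a product $\Theta$ of $n-j$ divisors on $X$,
$$\zeta^{q-k+j}\,\Theta\cdot[P]=c_j(E)\Theta.\tag{2.3}$$

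**Proposition 2.4.** *There is a constant $C_1$ such that, for $0\le j\le k$ and every product $\Theta$ of $n-j$ very ample divisors on $X$,*
$$0\le c_j(E)\Theta\le C_1\,d\,s^{j-k}\,H^j\Theta.$$

*Proof.* The chosen differentials define a generically bijective map $E\to\bigoplus\mathcal O_X(d_i+\gamma)$. Hence $P$ is an irreducible component, of the expected dimension, of the zero scheme of a section of $\bigoplus\mathcal O_X(d_i+\gamma)\boxtimes\mathcal O(1)$.

This bundle is globally generated. So every distinguished variety of the zero scheme contributes a nonnegative cycle to its top Chern class [F, §§12.1–12.2]. Therefore
$$\prod_{i=1}^k\bigl((d_i+\gamma)H+\zeta\bigr)-[P]$$
is represented by a nonnegative cycle. Intersect it with $\zeta^{q-k+j}\Theta$. By (2.3), $c_j(E)\Theta$ is at most $H^j\Theta$ times the $j$-th elementary symmetric function of the numbers $d_i+\gamma$. By (2.2), this function is $O(ds^{j-k})$. The lower bound is (FL). $\square$

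## 3. The proof of Theorem 0.1 in case (I).

By adjunction, $c_1(E)-A$ is the restriction of a fixed divisor on $V$. Fix $\gamma'\ge0$, depending only on $V$, $k$ and $\gamma$, such that $A+\gamma'H-c_1(E)$ is nef.

Assume that $X$ satisfies $(*)$. The self-intersection formula gives
$$\frac dt\,\alpha_{n-k}\le c_k(N_{X,V})A^{n-k}=\sum_{j=0}^k(-\gamma)^{k-j}c_j(E)H^{k-j}A^{n-k}.\tag{3.0}$$

**Lemma 3.1.** *There is a constant $C_2$, depending only on $k,\gamma,\gamma'$, such that*
$$d/t\le(1+C_2/\rho_n)\,\rho_{n-k+1}\cdots\rho_n,\tag{3.1.1}$$
$$\alpha_n\ge(1+C_2/\rho_n)^{-n/k}\,t^{-n/k}\,d^{\frac nk+1}.\tag{3.1.2}$$

*Proof.* By (FL), the right hand side of (3.0) is at most
$$\sum_{j=0}^k\gamma^{k-j}(A+\gamma'H)^jH^{k-j}A^{n-k}\le\alpha_n+C_2\alpha_{n-1}.$$
This is (3.1.1). Since the $\rho_i$ are nonincreasing,
$$\alpha_n/d=\rho_1\cdots\rho_n\ge(\rho_{n-k+1}\cdots\rho_n)^{n/k},$$
and (3.1.2) follows. $\square$

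Lemma 3.1 controls a product of the $\rho_i$. To apply Theorem 0.3 we must control the smallest one.

**Proposition 3.2.** *There is a constant $\varepsilon_0>0$ such that $\rho_n\ge\varepsilon_0\,s(X)$ for every $X$ satisfying $(*)$.*

*Proof.* Since $\rho_n\ge1$, we may assume that $s$ exceeds any given constant. By Proposition 2.4, the terms with $j<k$ in (3.0) are $O(d\alpha_{n-k}/s)$. So we may assume
$$c_k(E)A^{n-k}\ge\frac d{2t}\,\alpha_{n-k}.\tag{3.2.1}$$

Put $\rho=\rho_{n-k+1}$ and $\eta=s/\rho$. By (2.2) we have $s^k=O(d)$, and by (3.1.1) we have $d=O(\rho^k)$. Hence $\eta=O(1)$.

Since the $\rho_i$ are nonincreasing, $\alpha_i\le\alpha_{n-k}\,\rho^{\,i-n+k}$ for all $0\le i\le n$. Setting $w=d\,\eta^{n-k}\alpha_{n-k}$, we can rewrite this as
$$d\,\eta^i\alpha_i\le s^{\,i-n+k}\,w.\tag{3.2.2}$$

Consider the nef $\mathbf Q$-divisor $D=\zeta+\eta A$ on $P$, and put $\nu=\dim P=q+n-k$. By (2.3) and (3.2.1),
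$$D^\nu\ge\eta^{n-k}c_k(E)A^{n-k}\ge\frac w{2t}.$$
On the other hand,
$$D^{\nu-1}H=\sum_{j=0}^{\min(k,n-1)}\binom{\nu-1}{n-1-j}\eta^{n-1-j}\,c_j(E)A^{n-1-j}H.$$
By Proposition 2.4 and (3.2.2),
$$\eta^{n-1-j}c_j(E)A^{n-1-j}H\le C_1s^{j-k}\,d\,\eta^{n-1-j}\alpha_{n-1-j}\le C_1\frac ws.$$
Thus $D^{\nu-1}H=O(w/s)$. By (Siu), there is a rational constant $\varepsilon_1>0$ such that $D-\varepsilon_1sH$ is big. Let $Z$ be an effective $\mathbf Q$-divisor on $P$ in this class.

We intersect $Z$ with a suitable curve. Choose $(x,[v_0])\in P$ outside the support of $Z$. Choose a smooth irreducible curve $\Gamma\subset X$ through $x$, cut out by $n-1$ members of $|A|$. Finally choose $v_1,\dots,v_k\in W$ mapping to a basis of $E_x$.

The kernel $M$ of
$$(v_0,\dots,v_k):\mathcal O_\Gamma^{k+1}\to E|_\Gamma$$
is a line subbundle of $W\otimes\mathcal O_\Gamma$, with fibre $\mathbf Cv_0$ at $x$. It defines a lift $\Gamma'\subset P$ of $\Gamma$ passing through $(x,[v_0])$. The image of the displayed map has rank $k$ and degree $-\deg M$. Hence
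$$\zeta\cdot\Gamma'=-\deg M\le c_1(E)A^{n-1}\le(1+\gamma')\alpha_n.$$
Since $\Gamma'$ is not contained in the support of $Z$,
$$0\le Z\cdot\Gamma'\le(1+\gamma'+\eta)\,\alpha_n-\varepsilon_1s\,\alpha_{n-1}.$$
As $\eta=O(1)$, the proposition follows. $\square$

The next lemma does not use the smoothness of $V$.

**Lemma 3.3.** *Given $C_2$, there is a constant $\rho_0$ such that every $X\in\mathcal S$ satisfying (3.1.2) has $\rho_n\le\rho_0$.*

*Proof.* If $\rho_n$ is large, Theorem 0.3 gives $p_g(X)>0$. Then $h^0(aK_X-bH)\ge h^0(K_X-|b|H)$. By Theorem 0.3 again and (1.3),
$$h^0(aK_X-bH)-c\sum_{h=1}^{n-1}p_g(X^{(h)})\ge\bigl(\kappa-O(1/\rho_n)\bigr)\alpha_n.$$
By (3.1.2) and $\lambda<\kappa t^{-n/k}$, the right hand side exceeds $\lambda d^{\frac nk+1}$ once $\rho_n$ exceeds a constant. This contradicts (0.1.1). $\square$

Now let $X\in\mathcal S$ satisfy $(*)$. Lemmas 3.1 and 3.3 give $\rho_n\le\rho_0$, and Proposition 3.2 gives $s(X)\le\rho_0/\varepsilon_0$. This proves (I). $\square$

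*Proof of Corollary 0.2.* Apply (I) to $V=\mathbf P^{n+k}$ with $a=b=1$, $c=0$ and $\lambda=\kappa/2$. If $s(X)>s_0$, then
$$p_g(X)\ge h^0(K_X-H)>\tfrac\kappa2\,d^{\frac nk+1}.$$
So $K_X$ is the sum of a very ample divisor and an effective one, and $|K_X|$ defines a birational map. By Theorem 0.3 and Proposition 3.2, for $j\ge0$,
$$h^0(K_X-jH)\ge\bigl(\kappa\varepsilon_0s(X)-C(j+1)\bigr)\alpha_{n-1}.$$
After enlarging $s_0$, this gives the last assertion. $\square$

**Remark 3.4.** (i) A smooth complete intersection of type $(u,\dots,u)$ in $\mathbf P^{n+k}$ has $s(X)=u$, $d=u^k$ and $K_X=(ku-n-k-1)H$. Hence $h^0(aK_X-bH)=O(d^{\frac nk+1})$. So neither the exponent in (I) nor the linear growth in $s(X)$ in Corollary 0.2 can be improved.

(ii) For $k>n$, a general choice of $n+k+1$ forms of degree $l$ embeds $\mathbf P^n$ in $\mathbf P^{n+k}$. Fix $s_0$. The absence of relations of degree $\le s_0$ among the forms is an open condition. It is nonempty for large $l$, because the image can be made to contain any given finite set. So (I) and Corollary 0.2 fail for $k>n$.

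## 4. The proof of Theorem 0.1 in cases (II) and (III).

For (II) we use [BCD, Theorem 1.1], which states the following. Suppose $\dim V=n+2\ge4$, and that $V^{(4)}$ is smooth with $NS(V^{(4)})\simeq\mathbf Z$. Fix an integer $\delta\geq 1$ and $\lambda'<1/((n+1)!\,\delta^n)$. Then the smooth irreducible $n$-folds $X\subset V$ which lie on a reduced $(n+1)$-fold of degree $\le\delta$ and satisfy $p_g(X)\le\lambda'd^{n+1}$ form a bounded set. By the Lefschetz Hyperplane Theorem, this applies under the hypotheses of (II).

Let $X\in\mathcal S$ satisfy $(*)$. By Section 3, $\rho_n\le\rho_0$, and $X$ lies on a reduced $(n+1)$-fold of degree at most $\delta=s_0t$. Fix $\lambda'>0$ as above. Outside a bounded set, (1.3) gives
$$\lambda'd^{n+1}<p_g(X)\le\alpha_n+n\le\rho_0\,\alpha_{n-1}+n.$$
The genus $g$ of $X^{(1)}$ satisfies $2g-2\le d(d-3)$. Hence
$$\alpha_1=2g-2+(r-n+2)d\le d(d+r).$$
So all $\rho_i\le d+r$, and $\alpha_{n-1}\le d(d+r)^{n-1}$. It follows that $d^{n+1}=O(d^n)$, and $d$ is bounded. This proves (II).

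For (III), let $X\in\mathcal S$ be as in the statement. Since $A$ is numerically proportional to $H$, all the $\rho_i$ equal one number $\rho$, and $\alpha_n=d\rho^n$.

The pair $X^{(k)}\subset V^{(2k)}$ satisfies $(*)$. The smooth $2k$-dimensional linear sections of $V$ form a bounded family, so the same $\gamma$ and $\gamma'$ serve for all of them. Applying (3.1.1) to this pair, we obtain
$$d/t\le(1+C_2/\rho)\,\rho^k.$$
This implies (3.1.2) for $X$. Lemma 3.3 then gives $\rho\le\rho_0$, and so $d\le t(1+C_2)\rho_0^k$. This completes the proof of Theorem 0.1. $\square$
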